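\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Short Proofs of Mass Lower Bounds]{Short Proofs of Mass Lower Bounds for Asymptotically Locally Flat Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three positive mass theorems of Khuri and Wang for AF and ALF manifolds, including their rigidity statements. On an ALF 4-manifold, an almost free circle action is shown to produce a spin structure for which Witten's argument applies. This yields the mass-degree inequality with the optimal constant $1/2$ in place of $1/16$, and equality characterizes hyperk\"ahler metrics. For AF manifolds of dimension at most seven, a cut-off and the Poincar\'e inequality reduce the problem to the classical obstruction to positive scalar curvature for tori. No density theorem is used, and no equation is solved on a noncompact manifold.
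\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The positive mass theorem of Schoen-Yau \cite{SY1} and Witten \cite{Witten} asserts that a complete asymptotically Euclidean manifold with nonnegative scalar curvature has nonnegative mass. If the end is instead a circle bundle whose fibers have bounded length, the statement is false without a topological hypothesis, as the Euclidean Reissner-Nordstr\"om metrics show. For product ends, positivity was obtained by Dai \cite{Dai} and Minerbe \cite{Min1} under a condition on the spin structure, and by Liu-Shi-Zhu \cite{LSZ} and Chen-Liu-Shi-Zhu \cite{CLSZ} under a condition on the fundamental group. Khuri-Wang \cite{KW} proved three further theorems, two of which allow nontrivial bundles. Since then Kim-Ozuch \cite{KO} have treated spin manifolds asymptotic to $(\R^3\times S^1)/\Z_2$, and Alaee-Khuri-Kunduri \cite{AKK} have found sharp bounds under toric symmetry. Our purpose is to give simpler proofs of all three theorems of \cite{KW}. As in that paper, manifolds are smooth and orientable; see Remark \ref{nonor} for the nonorientable case.

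\begin{definition}\label{def1}
Let $n\geq4$, and let $\cS\to S^{n-2}$ be a principal bundle for $U(1)=\R/2\pi\Z$, with generator $V$ and connection form $\tau$. Given $\ell>0$, the \emph{model metric} on $(1,\infty)\times\cS$ is
\begin{equation}
g_0=dr^2+r^2g_{S^{n-2}}+\ell^2\tau^2 .
\end{equation}
Consider a connected Riemannian manifold $(M^n,g)$ with scalar curvature $R_g\in L^1$, which outside a compact set consists of finitely many such ends. Suppose that on each of them $h=g-g_0$ satisfies
\begin{equation}
|\mathring\nabla^l h|=O(r^{-q-l}),\qquad l=0,1,2,\qquad q>\tfrac{n-3}{2},
\end{equation}
where $\mathring\nabla$ is the connection of $g_0$. We call $(M^n,g)$ \emph{asymptotically flat} (AF) if $\cS=S^{n-2}\times S^1$ and $\tau=d\theta$ in every end. We call it \emph{asymptotically locally flat} (ALF) if $n=4$, with no restriction on $\cS$ or $\tau$.
\end{definition}

Fix an end $\E$, let $\cS_r\subset\E$ be the level sets of $r$, and put $\omega_{n-2}=|S^{n-2}|$. The \emph{mass} of $\E$ is
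\begin{equation}\label{mass}
m=\lim_{r\to\infty}\frac{1}{2\pi\ell\omega_{n-2}}\int_{\cS_r}(\Div_{g_0}h-d\tr_{g_0}h)(\partial_r)\,dA_{g_0}.
\end{equation}
In an AF end, a set on which both $r$ and $\theta$ are constant is a \emph{coordinate sphere}. The first result is \cite[Theorem 1.2]{KW}.

\begin{theorem}\label{A}
Suppose that $(M^n,g)$ is complete and AF, with $4\leq n\leq7$ and $R_g\geq0$, and that a coordinate sphere of $\E$ represents zero in $H_{n-2}(M^n;\Z)$. Then $m\geq0$, and $m=0$ exactly when $(M^n,g)$ is isometric to $\R^{n-1}\times S^1$.
\end{theorem}

The proof in \cite{KW} constructs a complete stable minimal hypersurface and analyzes its asymptotics. Another proof is available from \cite{LSZ,CLSZ}, since by Poincar\'e duality the circle at infinity has infinite order in $\pi_1(M^n)$. Those papers are the closest to ours. They close up the end with a torus, following Lohkamp \cite{Lohkamp}, and we take from them this idea as well as the use of volume comparison for rigidity. Their compactification is prepared by weighted Sobolev inequalities, conformal equations on $M^n$, and a density theorem. We show that all of this preparation can be omitted. If $m<0$ and $g$ is simply cut off to $g_0$, then the Poincar\'e inequality implies that the resulting closed manifold has positive conformal Laplacian. The same estimate handles the other ends and gives Ricci flatness when $m=0$. The only deep input is the following classical fact.

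\begin{theorem}[Schoen-Yau \cite{SY2}]\label{torus}
A closed oriented manifold of dimension $3\leq n\leq7$ that has a map of nonzero degree to the $n$-torus admits no metric of positive scalar curvature.
\end{theorem}

An input of this kind is to be expected, because Theorem \ref{A} applied to a product with $S^1$ contains the usual positive mass theorem in dimension $n-1$. The other two theorems replace the homological hypothesis by a symmetry.

\begin{definition}\label{def2}
An isometric $U(1)$ action on an ALF manifold is \emph{almost free with respect to $\E$} if it is free outside a finite set, and its generator $T$ satisfies $|\mathring\nabla^l(T-V)|=O(r^{-q-l})$ on $\E$ for $l=0,1,2,3$.
\end{definition}

\begin{theorem}\label{B}
Suppose that $(M^4,g)$ is complete and ALF with $R_g\geq0$, and carries a $U(1)$ action that is almost free with respect to $\E$. Then $m\geq0$, and $m=0$ exactly when $(M^4,g)$ is isometric to $\R^3\times S^1$.
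\end{theorem}

This is \cite[Theorem 1.5]{KW}. In an ALF end $d\tau$ is the pullback of a 2-form $F$ on $S^2$, and the \emph{degree} of the end is the integer $\deg(\E)=\frac1{2\pi}\int_{S^2}F$. Khuri and Wang prove that $m\geq\frac{\ell}{16}|\deg(\E)|$ in \cite[Theorem 1.7]{KW}. They suggest that the best constant may be $1/2$, attained only by the multi-Taub-NUT metrics; see also the question raised in \cite{KO}. The short proof confirms this.

\begin{theorem}\label{C}
Under the hypotheses of Theorem \ref{B},
\begin{equation}\label{sharp}
m\geq\frac{\ell}{2}\,|\deg(\E)|,
\end{equation}
with equality exactly when $(M^4,g)$ is hyperk\"ahler.
\end{theorem}

By Minerbe's classification \cite{Min2}, the equality cases are $\R^3\times S^1$ and the multi-Taub-NUT manifolds; see Remark \ref{TN}.

In \cite{KW} these results are approached through the singular quotient $M^4/U(1)$, using a density theorem, conformal changes, a positive mass theorem for singular metrics, and harmonic coordinates. We remain on the smooth manifold $M^4$ and use the action only once: the free part of the quotient is an orientable 3-manifold, hence parallelizable, and this makes $M^4$ spin with the correct behavior at infinity. The rest is Witten's method \cite{Witten,Bartnik}, which was adapted to fibered ends in \cite{Dai,Min1}. The curvature of the bundle contributes the degree to the boundary term. This is the Riemannian form of a mechanism familiar from Bogomolny bounds for Kaluza-Klein monopoles, for which we refer to Gibbons-Perry \cite{GP}.

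Section \ref{sec2} collects notation and elementary estimates. The spin structure is constructed in Section \ref{sec3}, and Theorems \ref{B} and \ref{C} are proved in Section \ref{sec4}. Section \ref{sec5} contains the proof of Theorem \ref{A}.

\section{Averages and Frames in the Asymptotic End}\label{sec2}

In this section $(M^n,g)$ is AF or ALF. When $n=4$ we decrease $q$ if necessary so that $q\leq1$. Since $R_{g_0}=O(r^{-4})$ and $\Ric_{g_0}=O(r^{-3})$, and both vanish in the AF case, linearization gives
\begin{equation}\label{lin}
R_g=\Div_{g_0}(\Div_{g_0}h-d\tr_{g_0}h)+O(r^{-2-2q}).
\end{equation}
The error is integrable, so the limit \eqref{mass} exists. Our arguments apply to every choice of asymptotic chart, and do not presuppose that $m$ is independent of this choice.

The radii $\rho$ and $s$ will always be large. Let $M_\rho$ be the compact connected domain obtained by deleting $\{r>\rho\}$ from every end, and let $A_s=\{s\leq r\leq2s\}\subset\E$. Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ near $(-\infty,1]$ and to $0$ near $[2,\infty)$. Set $\chi_s=\chi(r/s)$ on every end and $\chi_s=1$ on $M_s$.

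\subsection{Averages}
For a locally Lipschitz function $u$, let $\bar u(r)$ be its $g_0$-average over $\cS_r$. As $n\geq4$, the Cauchy-Schwarz inequality gives for $s\geq\rho$
\begin{equation}\label{radial}
|\bar u(s)-\bar u(\rho)|^2\leq\int_\rho^s r^{2-n}dr\int_\rho^s\bar u'(r)^2r^{n-2}dr\leq C_0\int_{M_s\setminus M_\rho}|\nabla u|^2,
\end{equation}
with $C_0$ independent of $s$ and $u$. The Poincar\'e inequality on a compact connected domain remains valid when the mean is taken over a boundary component, by the usual compactness proof. In particular
\begin{equation}\label{poincare}
\int_{M_\rho}(u-\bar u(\rho))^2\leq C_\rho\int_{M_\rho}|\nabla u|^2 .
\end{equation}

\subsection{Frames}
View $\E$ as a circle bundle over the exterior of a ball in $\R^{n-1}$, with coordinates $x^i$ and $r=|x|$. The base is simply connected, so a fiber generates $\pi_1(\E)$. Let $\mathring e_i$, $i<n$, be the horizontal lift of $\partial_{x^i}$, and let $\mathring e_n=V/\ell$. Set $F_{ij}=d\tau(\mathring e_i,\mathring e_j)$, which is $O(r^{-2})$ and vanishes in the AF case. The only nonzero brackets are $[\mathring e_i,\mathring e_j]=-\ell F_{ij}\mathring e_n$. By Koszul's formula, the only nonzero coefficients $\mathring\Gamma_{abc}=g_0(\mathring\nabla_{\mathring e_a}\mathring e_b,\mathring e_c)$ are therefore
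\begin{equation}\label{model}
\mathring\Gamma_{nij}=\mathring\Gamma_{inj}=-\mathring\Gamma_{ijn}=\tfrac{\ell}{2}F_{ij}.
\end{equation}
Applying the inverse square root of the matrix $g(\mathring e_a,\mathring e_b)$ produces a $g$-orthonormal frame $e_a=\mathring e_a-\frac12\sum_bh_{ab}\mathring e_b+O(r^{-2q})$. We orient $M^n$ so that this frame is positive. The standard formula for $\nabla-\mathring\nabla$ shows that $\Gamma_{abc}=g(\nabla_{e_a}e_b,e_c)$ satisfies
\begin{equation}\label{conn}
\Gamma_{abc}=\mathring\Gamma_{abc}+\tfrac12\big(\mathring\nabla_bh_{ac}-\mathring\nabla_ch_{ab}\big)+O(r^{-1-2q}).
\end{equation}
In particular $\Gamma_{abc}=O(r^{-1-q})$.

\section{The Spin Structure of an Almost Free Action}\label{sec3}

Call a spin structure \emph{compatible} with $\E$ if the frame $(e_a)$ lifts to it over $\E$. It is enough to check this along one distant fiber. The next statement is the only place where the action is used.

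\begin{proposition}\label{spin}
An ALF manifold with a $U(1)$ action that is almost free with respect to $\E$ has a spin structure compatible with $\E$.
\end{proposition}

\begin{proof}
Let $M^*$ be the complement of the finitely many points at which the action is not free. Then $M^*$ is a principal circle bundle over an orientable open 3-manifold, and every such 3-manifold is parallelizable \cite{Whitehead}. The horizontal lifts of a frame on the base, together with $T$, form a frame $(f_a)$ on $M^*$ with $[T,f_a]=0$, which we may take to be positive. Give $M^*$ the spin structure to which the Gram-Schmidt orthonormalization of $(f_a)$ lifts. A punctured 4-ball is simply connected, and so has a unique spin structure. Hence the structure extends over the missing points to $M^4$.

Far out in $\E$, write $f_a=\sum_bG_{ab}e_b$ with $G$ valued in $GL^+(4,\R)$. Gram-Schmidt retracts this group onto $SO(4)$, so it suffices to show that $G$ is null-homotopic along a distant fiber. Since $|T-V|\to0$, a distant $T$-orbit parameterized by $t\in[0,2\pi]$ is uniformly close to a fiber, and thus homotopic to it. The matrix $B$ defined by
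\[
\sum_cB_{bc}e_c=[T,e_b]=\nabla_Te_b-\nabla_{e_b}T
\]
is $O(r^{-1-q})$, by \eqref{model}, \eqref{conn}, and Definition \ref{def2}. Along the orbit, the relation $[T,f_a]=0$ reads $\dot G=-GB$. The loop $G(0)^{-1}G(t)$ therefore stays close to the identity, and is contractible.
\end{proof}

\section{Mass Lower Bounds and Rigidity for ALF Manifolds}\label{sec4}

In this section we compute Witten's boundary term and deduce Theorems \ref{B} and \ref{C}. The first two lemmas also cover AF ends of any dimension $n\geq4$. We use the conventions of \cite{LM}, so that Clifford multiplication by a unit vector is skew-Hermitian with square $-1$. For the Dirac operator $D$ and a compact domain $\Omega$ with outer normal $\nu$, the Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14R_g$ gives
\begin{equation}\label{lich}
\int_\Omega\Big(|\nabla\psi|^2+\tfrac14R_g|\psi|^2-|D\psi|^2\Big)=\int_{\partial\Omega}\operatorname{Re}\langle\nabla_\nu\psi+\nu\cdot D\psi,\psi\rangle .
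\end{equation}
Let $\mathcal B_r(\psi)$ denote the integral on the right taken over $\cS_r$, with $\nu$ pointing to infinity.

\subsection{The boundary term}
Given a compatible spin structure, a spinor $\psi_0$ on $\E$ is called \emph{constant} if its components in the lift of $(e_a)$ are constant. Then
\begin{equation}\label{const}
\nabla_{e_a}\psi_0=\tfrac14\sum_{b,c}\Gamma_{abc}\,e_be_c\psi_0=O(r^{-1-q}).
\end{equation}
In dimension four $\gamma=e_1e_2e_3e_4$ is a globally defined parallel Hermitian involution that anticommutes with $D$. A spinor has \emph{chirality} $\sigma=\pm1$ if $\gamma\psi=\sigma\psi$. Set
\[
\mu=m\quad\text{in the AF case},\qquad\quad \mu=m-\frac{\sigma\ell}{2}\deg(\E)\quad\text{in the ALF case}.
\]

\begin{lemma}\label{flux}
Let $\psi_0$ be a constant unit spinor, of chirality $\sigma$ in the ALF case. Then $\lim_{r\to\infty}\mathcal B_r(\psi_0)=\frac12\pi\ell\omega_{n-2}\,\mu$.
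\end{lemma}

\begin{proof}
For each index $d$, \eqref{const} gives
\[
\nabla_{e_d}\psi_0+e_dD\psi_0=\tfrac14\sum_{a\neq d}\sum_{b\neq c}\Gamma_{abc}\,e_de_ae_be_c\psi_0 .
\]
Take the real inner product with $\psi_0$, and work modulo $O(r^{-1-2q})$. If $\{b,c\}$ and $\{a,d\}$ share exactly one index, the Clifford product is skew-Hermitian and contributes nothing. The terms with $\{b,c\}=\{a,d\}$ contribute
\[
\tfrac12\sum_a\Gamma_{aad}=\tfrac14(\Div_{g_0}h-d\tr_{g_0}h)(\mathring e_d),
\]
by \eqref{model} and \eqref{conn}. The terms with four distinct indices involve only the totally antisymmetric part of $\Gamma$, from which $h$ drops out by symmetry. They vanish in the AF case. In the ALF case with $d=1$ they contribute
\[
\tfrac12\big(\mathring\Gamma_{234}+\mathring\Gamma_{342}+\mathring\Gamma_{423}\big)\langle\gamma\psi_0,\psi_0\rangle=-\tfrac{\sigma\ell}{4}F_{23},
\]
and the cases $d=2,3$ follow by cyclic permutation of $1,2,3$.

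Now use $\nu=r^{-1}\sum_ix^ie_i+O(r^{-q})$ and integrate over $\cS_r$. The errors total $O(r^{n-3-2q})=o(1)$, and the terms in $h$ converge to $\frac12\pi\ell\omega_{n-2}\,m$. In the ALF case, where $\frac12\pi\ell\omega_2=2\pi^2\ell$, the terms in $F$ give
\[
-\frac{\sigma\ell}{4}\cdot2\pi\ell\int_{S^2}F=-2\pi^2\ell\cdot\frac{\sigma\ell}{2}\deg(\E).\qedhere
\]
\end{proof}

\subsection{Parallel spinors}
The following lemma supplies the converse direction in all three rigidity statements.

\begin{lemma}\label{converse}
Suppose that for some spin structure $\E$ carries a parallel unit spinor $\psi$, of chirality $\sigma$ in the ALF case. Then $\mu=0$.
\end{lemma}

\begin{proof}
In local lifts of $(e_a)$ the components of $\psi$ are defined up to a common sign, and their derivatives are $O(r^{-1-q})$. They cannot change sign around a distant fiber, so the spin structure is compatible. Integrating the derivatives along rays and along $\cS_r$, whose diameter is $O(r)$, gives $\psi=\psi_0+O(r^{-q})$ for a constant unit spinor $\psi_0$, of chirality $\sigma$ in the ALF case. The spinor $\chi_s\psi+(1-\chi_s)\psi_0$ is parallel near $\cS_s$, equals $\psi_0$ near $\cS_{2s}$, and has covariant derivative $O(s^{-1-q})$ on $A_s$. Moreover $R_g=0$ on $\E$ by the Lichnerowicz formula. Thus \eqref{lich} on $A_s$ yields $\mathcal B_{2s}(\psi_0)=O(s^{n-3-2q})\to0$, and Lemma \ref{flux} applies.
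\end{proof}

\begin{proposition}\label{witten}
Let $(M^4,g)$ be a complete ALF manifold with $R_g\geq0$ and a spin structure compatible with $\E$. For each $\sigma=\pm1$ we have $\mu\geq0$. If $\mu=0$, then $M^4$ carries a parallel unit spinor of chirality $\sigma$.
\end{proposition}

\begin{proof}
We first show that $D(C_c^\infty)$ is dense in $L^2$. A spinor $\xi\in L^2$ orthogonal to this subspace satisfies $D\xi=0$, and is smooth by elliptic regularity. By \eqref{lich},
\[
\|\nabla(\chi_s\xi)\|_{L^2}\leq\|D(\chi_s\xi)\|_{L^2}\leq Cs^{-1}\|\xi\|_{L^2}\to0 .
\]
Hence $\xi$ is parallel, and it vanishes because the volume is infinite.

Take a constant unit spinor of chirality $\sigma$, and cut it off to obtain a smooth spinor $\psi_0$ supported in $\E$ and unchanged near infinity. By \eqref{const} we have $D\psi_0\in L^2$. There are therefore spinors $\psi_j\in\psi_0+C_c^\infty$ with $\|D\psi_j\|_{L^2}\to0$. After applying the projection $\frac12(1+\sigma\gamma)$, which does not increase $|D\psi_j|$, they have chirality $\sigma$. Formula \eqref{lich} and Lemma \ref{flux} give
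\[
\|\nabla\psi_j\|_{L^2}^2\leq2\pi^2\ell\mu+\|D\psi_j\|_{L^2}^2 ,
\]
so $\mu\geq0$.

If $\mu=0$ then $\|\nabla\psi_j\|_{L^2}\to0$. The functions $u_j=|\psi_j|$ equal $1$ near infinity in $\E$ and satisfy $|\nabla u_j|\leq|\nabla\psi_j|$. For each $\rho$, \eqref{radial} gives $\bar u_j(\rho)\to1$, and then \eqref{poincare} gives $u_j\to1$ in $L^2(M_\rho)$. By Rellich's theorem a subsequence of $\psi_j$ converges in $L^2_{loc}$. The limit is a parallel unit spinor of chirality $\sigma$.
\end{proof}

\subsection{Proof of Theorems \ref{B} and \ref{C}}
Propositions \ref{spin} and \ref{witten}, applied with both signs $\sigma$, give \eqref{sharp} and in particular $m\geq0$.

Recall that $\mathrm{Spin}(4)=SU(2)\times SU(2)$, where each factor acts freely on the unit spinors of one chirality and trivially on those of the other. A 4-manifold is therefore hyperk\"ahler, for one of its orientations, exactly when it has a spin structure with a parallel unit spinor of some chirality. Equality in \eqref{sharp} provides such a spinor, by Proposition \ref{witten}. Conversely, such a spinor gives $m=\pm\frac\ell2\deg(\E)$ by Lemma \ref{converse}, and this forces equality in \eqref{sharp}. Theorem \ref{C} follows.

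If $m=0$ then $\deg(\E)=0$, so there are parallel unit spinors of both chiralities and the holonomy group is trivial. Thus $M^4$ is the quotient of $\R^4$ by a discrete group of translations. This group has rank one because the volume growth is cubic, and so $M^4=\R^3\times S^1$. Conversely, $\R^3\times S^1$ has parallel spinors of both chiralities, and Lemma \ref{converse} with both signs gives $m=0$. This proves Theorem \ref{B}.\qed

\begin{remark}\label{TN}
Minerbe \cite{Min2} proves that a complete hyperk\"ahler 4-manifold with cubic volume growth and faster than quadratic curvature decay is $\R^3\times S^1$ or multi-Taub-NUT, provided that the base of its circle fibration at infinity is $\R^3$ rather than $\R^3/\{\pm1\}$. In the equality case of Theorem \ref{C} the metric is Ricci flat, so there is only one end by the Cheeger-Gromoll splitting theorem. The curvature is $O(r^{-2-q})$ and the tangent cone at infinity is $\R^3$, so the classification applies. It is not used in the proofs of the theorems.
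\end{remark}

\section{Compactification of AF Manifolds}\label{sec5}

This section is devoted to Theorem \ref{A}. For a compact domain $\Omega$, consider the quadratic form of the conformal Laplacian
\[
Q_g(u;\Omega)=\int_\Omega\big(c_n|\nabla u|^2+R_gu^2\big)dV_g,\qquad c_n=\frac{4(n-1)}{n-2}.
\]

\subsection{Two preliminary facts}
The first is a form of the usual second order perturbation estimate for a lowest eigenvalue. It says that a small potential may be replaced by its integral, up to a quadratic error.

\begin{lemma}\label{key}
Suppose that $\int_\Omega(u-b)^2\leq P\int_\Omega|\nabla u|^2$ for constants $b\in\R$ and $P>0$. If $f$ is a function with $f\leq R_g$ and $P|f|\leq1$, then
\[
Q_g(u;\Omega)\geq b^2\int_\Omega(f-Pf^2).
\]
\end{lemma}

\begin{proof}
With $v=u-b$ we have
\[
R_gu^2\geq fb^2+2fbv+fv^2\geq b^2(f-Pf^2)-2P^{-1}v^2 .
\]
Integrate, and use $c_n>2$.
\end{proof}

\begin{lemma}\label{theta}
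If a coordinate sphere of $\E$ is null-homologous in the AF manifold $M^n$, then there is a continuous map $\Theta:M^n\to S^1$ that equals $\theta$ far out in $\E$, and equals an integer multiple of $\theta$ far out in every other end.
\end{lemma}

\begin{proof}
Join a compact chain bounded by the sphere $\{r=r_0,\theta=\theta_0\}$ to the hypersurface $\{r\geq r_0,\theta=\theta_0\}$. The result is a locally finite $(n-1)$-cycle that meets each distant fiber of $\E$ once, transversely. Its Poincar\'e dual in $H^1(M^n;\Z)=[M^n,S^1]$ takes the value $1$ on these fibers, for a suitable orientation. The first cohomology of each end is generated by its map $\theta$, so a representative of this class can be homotoped to the required form.
\end{proof}

\subsection{Closing up the ends}
The next statement allows negative scalar curvature on a compact set, so that it can also be used for rigidity.

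\begin{proposition}\label{compact}
Let $(M^n,g)$ be a complete AF manifold with $4\leq n\leq7$ that admits a map $\Theta$ as in Lemma \ref{theta}. Suppose that $R_g\geq0$ outside $M_\rho$, and that for some $\beta\geq0$
\begin{equation}\label{beta}
Q_g(u;M_\rho)\geq\beta\,\bar u(\rho)^2\qquad\text{for all }u\in C^\infty(M_\rho).
\end{equation}
Then $m\geq0$, and $m>0$ if $\beta>0$.
\end{proposition}

\begin{proof}
Set $\beta'=\frac12\min\{\beta,c_n/C_0\}$. By \eqref{beta} and \eqref{radial}, for all $s\geq\rho$ and all smooth $u$,
\begin{equation}\label{core}
Q_g(u;M_s)\geq\beta\,\bar u(\rho)^2+\frac{c_n}{C_0}|\bar u(s)-\bar u(\rho)|^2\geq\beta'\,\bar u(s)^2 .
\end{equation}
It suffices to prove that $2\pi\ell\omega_{n-2}\,m\geq\beta'$. Suppose that this fails.

\smallskip
\emph{Step 1: a closed manifold.} We extend $(M_s,g)$ to a smooth closed oriented manifold $(N_s,g_s)$. Let $\mathbb T_s=\R^{n-1}/(6s\Z)^{n-1}$. Along $\cS_s$ attach $(\mathbb T_s\setminus B_s)\times S^1$ with the metric $g_0+\chi_sh$. This piece contains $A_s$, and is flat outside $A_s$.

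For the other ends, fix a metric $g_Y$ on a closed $(n-1)$-disc $Y$ with $R_{g_Y}\geq0$ and $R_{g_Y}\not\equiv0$, such that a collar of $\partial Y$ is the Euclidean annulus $\{1\leq|x|\leq2\}$ with $\partial Y=\{|x|=1\}$. For example, take a smooth closed convex hypersurface in $\R^n$ that contains a flat disc of radius $3$, and remove the concentric unit disc. To each remaining component of $\partial M_s$ attach a \emph{cap} $Y\times S^1$, identifying its collar with $\{s\leq r\leq2s\}$ by $x\mapsto sx$. Give the cap the metric $s^2g_Y+\ell^2d\theta^2+\chi_sh$, where $\ell$ and $h$ are those of the end in question.

For large $s$ the map $\Theta$ extends over $N_s$, as a multiple of $\theta$ on each attached piece. Define $X:N_s\to\mathbb T_s$ to be the projection on $(\mathbb T_s\setminus B_s)\times S^1$, to be $(1-\chi_\rho)x$ on $\E\cap M_s$, and to be $0$ elsewhere. The continuous map $(X,\Theta):N_s\to\mathbb T_s\times S^1$ is a diffeomorphism over $(\mathbb T_s\setminus\overline B_s)\times S^1$, and hence has degree $\pm1$.

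\smallskip
\emph{Step 2: the attached pieces.} On $A_s$ and on each cap, the Poincar\'e inequality of Lemma \ref{key} holds with $P=Cs^2$, where $b$ is the model average of $u$ over $\{r=s\}$. Indeed, up to uniform equivalence of metrics, each of these is a fixed compact product whose first factor has been dilated by $s$. The dilation multiplies the volume form by a constant, and multiplies $|\nabla u|^2$ by at least $s^{-2}$.

On $A_s$ take $f=R_{g_s}=O(s^{-2-q})$. Then $P|f|\to0$ and $P\int_{A_s}f^2=O(s^{n-3-2q})\to0$. Formula \eqref{lin} with $\chi_sh$ in place of $h$, and the divergence theorem, give
\[
\int_{A_s}f\,dV_{g_s}=-\int_{\cS_s}(\Div_{g_0}h-d\tr_{g_0}h)(\partial_r)\,dA_{g_0}+O(s^{n-3-2q}).
\]
Lemma \ref{key} now yields, with $o(1)$ independent of $u$,
\begin{equation}\label{neck}
Q_{g_s}(u;A_s)\geq\big(-2\pi\ell\omega_{n-2}\,m+o(1)\big)\,\bar u(s)^2 .
\end{equation}

On a cap we have $R_{g_s}\geq s^{-2}R_{g_Y}-Cs^{-2-q}$, so we may take $f=s^{-2-q/2}R_{g_Y}-Cs^{-2-q}$. Again $P|f|\to0$, and for some $c>0$
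\[
\int_{Y\times S^1}(f-Pf^2)\,dV_{g_s}\geq cs^{n-3-q/2}-O(s^{n-3-q}).
\]
This is positive for large $s$, so $Q_{g_s}\geq0$ on each cap.

\smallskip
\emph{Step 3: the contradiction.} The flat region contributes a nonnegative amount to $Q_{g_s}$. Adding \eqref{core} and \eqref{neck}, we find $\delta>0$ and a large $s$ such that
\[
Q_{g_s}(u;N_s)\geq\delta\,\bar u(s)^2\qquad\text{for all }u\in C^\infty(N_s).
\]
Let $u>0$ be a first eigenfunction of $-c_n\Delta_{g_s}+R_{g_s}$. Since $\bar u(s)>0$, its eigenvalue $\lambda$ is positive. The metric $u^{4/(n-2)}g_s$ then has scalar curvature $\lambda u^{-4/(n-2)}>0$, contrary to Step 1 and Theorem \ref{torus}.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Lemma \ref{theta} and Proposition \ref{compact} with $\beta=0$ give $m\geq0$. If $(M^n,g)$ is isometric to $\R^{n-1}\times S^1$, then it has a parallel spinor and $m=0$ by Lemma \ref{converse}.

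Suppose now that $m=0$. We first show that $g$ is Ricci flat, in the two stages familiar from \cite{SY1}. If $R_g\not\equiv0$ on some $M_\rho$, then \eqref{poincare} and Lemma \ref{key} with $f=\varepsilon R_g$ give \eqref{beta} with $\beta>0$, provided $\varepsilon>0$ is small. This contradicts Proposition \ref{compact}, so $R_g\equiv0$. If $\Ric_g\not\equiv0$, choose a smooth function $\varphi\geq0$ supported in the interior of some $M_\rho$ with $\varphi\Ric_g\not\equiv0$, and set $g(t)=g-t\varphi\Ric_g$. The first variation of scalar curvature gives
\[
R_{g(t)}=O(t),\qquad\quad\int_{M_\rho}R_{g(t)}\,dV_{g(t)}=t\int_{M_\rho}\varphi|\Ric_g|^2dV_g+O(t^2).
\]
The constant in \eqref{poincare} is uniform for small $t>0$, so Lemma \ref{key} with $f=R_{g(t)}$ gives \eqref{beta} for $g(t)$ with $\beta>0$. But $g(t)=g$ outside $M_\rho$, so its mass is zero, again contradicting Proposition \ref{compact}. Thus $\Ric_g\equiv0$.

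Let $\hat M$ be the connected infinite cyclic cover determined by $\Theta$. The part of $\E$ where $r\geq\rho$ lifts to
\[
U=\{(x,z)\in\R^{n-1}\times\R:\ |x|\geq\rho\},\qquad z=\ell\theta .
\]
Given $\varepsilon>0$, take $\rho$ so large that lengths in $U$ are within a factor $1+\varepsilon$ of Euclidean lengths. The segment from $(x,z)$ to $(\rho x/|x|,0)$ lies in $U$, has Euclidean length at most $|(x,z)|$, and ends in a fixed compact set. Therefore $U\cap\{|(x,z)|\leq L\}$ is contained in a geodesic ball of radius $(1+\varepsilon)L+C$ about a fixed point. Its volume is at least $(1+\varepsilon)^{-n}|B^n|L^n-O(L)$, where $B^n$ is the Euclidean unit ball. Since $\varepsilon$ is arbitrary, the asymptotic volume ratio of $\hat M$ is at least $1$. The Bishop-Gromov theorem shows that $\hat M$ is isometric to $\R^n$.

A generator $y\mapsto Ey+w$ of the deck group moves the points of $U$ by a bounded distance. If $E$ were not the identity, this would confine $U$ to a slab between two parallel hyperplanes, which is impossible because $U$ has volume growth of order $L^n$. The generator is thus a translation, and $M^n=\R^{n-1}\times S^1$.\qed

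\begin{remark}\label{nonor}
If $M^n$ is not orientable, then $\E$ lifts to two isometric ends of the orientation cover. An almost free action lifts to this cover, and so does the locally finite cycle in the proof of Lemma \ref{theta}. The proofs above then give the three inequalities for either lifted end. Equality would make the cover Ricci flat with at least two ends, which the splitting theorem excludes. Hence the theorems hold without the assumption of orientability.
\end{remark}

\end{document}
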